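# Lowest Landau Level Wave Functions of the Full Quantum Hall Hierarchy on Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical wave functions in the lowest Landau level are constructed for every filling $p/q<1$ with odd denominator, on every compact Riemann surface of genus $g\ge 1$. We prove that they span a space of dimension exactly $q^g$. We also compute its Chern character over the space of Aharonov-Bohm fluxes, which gives the Hall conductance $p/q$.

&nbsp;

A fractional quantum Hall liquid is sensitive to the topology of the surface that carries it. For the hierarchical state [1,2] at filling $\nu=p/q$, Chern-Simons theory predicts $q^g$ ground states in genus $g$ [3]. The effective theory does not supply the electron wave functions, however. Our aim is to construct them and to prove that there are as many as predicted.

On the torus, Li [5] extended the Laughlin states of [4] to the quasielectron hierarchy and proposed arbitrary genus as a further problem. His wave functions are integrals of functions with poles, so they are not in the lowest Landau level, and the degeneracy was counted on the integrands. He treated quasihole condensates in [6] and gave a version without poles in [7]. Later torus constructions cover the chiral part of the hierarchy [8,9] and Jain's composite fermion states [10,11]. Wave functions for the whole hierarchy on the plane were proposed in [12]. Such constructions end with an integration, an antisymmetrization or a projection, and this last operation can annihilate a state [13].

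In higher genus the Laughlin states were constructed in [14], and their degeneracy and Chern character were established in [15]. These results have been extended to multilayer states, whose layers are distinguishable [16,17], and to localized quasiholes and adiabatic holonomies [18]. We know of no corresponding theorem for the single-layer hierarchy, even at $\nu=2/5$ in genus two.

To state the results, write a reduced fraction $0<\nu=p/q<1$ with $q$ odd as

$$\frac1\nu=p_1+\cfrac{\epsilon_2}{p_2+\cfrac{\epsilon_3}{\cdots+\cfrac{\epsilon_l}{p_l}}}\,,\tag{1}$$

where $p_1$ is positive and odd, the other $p_s$ are positive and even, and $\epsilon_s=\pm1$. The expansion is unique because each tail has modulus less than one. The flux $\Phi=N_0$, the electron number $N_1$ and the quasiparticle numbers are related by

$$N_{s-1}=p_s(N_s+g-1)+\epsilon_{s+1}N_{s+1},\qquad s=1,\dots,l,\qquad N_{l+1}=0.\tag{2}$$

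Take any compact Riemann surface $C$ of genus $g\ge1$, any solution of (2) with $N_l\ge 4g-3$, and any magnetic line bundle $L$ of degree $\Phi$. On the torus this allows every system size. We obtain the following.

(i) We construct a space $\mathcal V_\nu(L)$ of antisymmetric hierarchical wave functions in the lowest Landau level, and prove that $\dim\mathcal V_\nu(L)=q^g$.

(ii) For the fillings of [5], where all $\epsilon_s=-1$, this space is spanned by explicit determinants with no integrations, eq. (19).

(iii) The states with extra particles or holes in the last condensate are counted exactly, eq. (20).

(iv) As the Aharonov-Bohm fluxes vary, the spaces $\mathcal V_\nu(L)$ form a bundle with Chern character $q^ge^{-\nu\theta}$, where $\theta$ is the class of the theta divisor.

We combine quasihole condensation with the composite fermion construction, in the spirit of [19]. The new work consists in defining both operations for anyons on any surface and proving that neither annihilates a state.

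We begin with the lowest Landau level. Fix a point $o\in C$ and let $J$ be the Jacobian. A point $b\in J$ is a flat line bundle $P_b$ on $C$. Omitting tensor signs, we have $L=\mathcal O(\Phi o)P_t$ for some $t\in J$, and the one-particle states form $H^0(C,L)$.

Let $C_N$ be the space of unordered configurations $z=z_1+\dots+z_N$. The centre of mass is $u(z)=\mathcal O(z-No)\in J$, and $\xi$ denotes the line bundle of the divisor of configurations containing $o$. We also write $P_b$ for the flat bundle on $J$ that pulls back to $P_b$ on $C$. These bundles form the normalized Poincaré bundle on $J\times J$. Its fibre $(P_b)_x$ is symmetric in $b,x$ and multiplicative in each, and we use these identifications without comment.

The symmetric $N$-particle states in $\mathcal O(do)P_b$ are the sections of $\xi^d u^*P_b$ on $C_N$. The antisymmetric ones are given by the bosonization formula [20,15],

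$$\wedge^NH^0\big(C,\mathcal O(do)P_b\big)=\Delta_N\cdot H^0\big(C_N,\ \xi^{\,d-N-g+1}\,u^*(\Theta P_b)\big).\tag{3}$$

Here $\Theta$ is the line bundle of the theta divisor $\{x: h^0(\mathcal O((g-1)o)P_{-x})>0\}$, and $\Theta P_b$ belongs to the translate of this divisor by $b$. The Jastrow factor $\Delta_N$ does not depend on $d$ or $b$. Locally it is $\prod_{i<j}(z_i-z_j)$ times a function without zeros.

We write $\Gamma$ for $H^0(J,\cdot)$. A filled level, with $d=N+g-1$ and $N\ge g$, has the Slater determinant $\Delta_N\,\sigma(u)$, where the theta function $\sigma$ spans $\Gamma(\Theta P_b)$. If $d\ge2g-1$, then $H^1(C,\mathcal O(do)P_b)=0$. By the Künneth formula, neither the symmetric nor the antisymmetric line bundle on $C_N$ then has higher cohomology.

Next we collect some facts on vector-valued theta functions. Call a holomorphic vector bundle $W$ on $J$ *positive* if $H^i(J,WP_b)=0$ for all $i>0$ and all $b$. Ample line bundles are positive. For positive $W$, define the bundle $W^\dagger$ on $J$ by

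$$W^\dagger_b=\Gamma(WP_{-b})^*.\tag{4}$$

Let $u:X\to J$ be a morphism from a smooth projective variety. Let $\mathcal L$ be a vector bundle on $X$ such that no $\mathcal L\,u^*P_b$ has higher cohomology, and let $F$ be the bundle with fibres $F_b=H^0(X,\mathcal L\,u^*P_b)$. For $w\in\Gamma(WP_{-b})$ and $\psi\in F_b$, the product $w\psi$ is a section of $\mathcal L\,u^*W$. We claim that

$$H^0(X,\mathcal L\,u^*W)^*\longrightarrow\Gamma(W^\dagger F^*),\qquad \ell\mapsto\big[w\otimes\psi\mapsto\ell(w\psi)\big],\tag{5}$$

is an isomorphism, and that neither bundle in (5) has higher cohomology. Statements of this kind are familiar in the theory of abelian varieties [22].

For the proof, put $U=(W^\dagger)^*$ and let $\mathcal P$ be the Poincaré bundle. Mukai's theorem [21] says that the integral transform with kernel $\mathcal P^{-1}$, which takes $W$ to $U$, is an equivalence of derived categories. The counit of its adjunction is therefore an isomorphism. Explicitly, $R^i\mathrm{pr}_{1*}(\mathcal P\,\mathrm{pr}_2^*U)$ vanishes for $i\ne g$, and for $i=g$ evaluation of sections identifies it with $W\otimes H^g(J,\mathcal O)$.

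Now compute the cohomology of $(\mathcal L\boxtimes U)(u\times1)^*\mathcal P$ on $X\times J$ by projecting to each factor. This gives

$$H^{g+i}(J,UF)\cong H^i(X,\mathcal L\,u^*W)\otimes H^g(J,\mathcal O).$$

The left side vanishes for $i>0$ and the right side for $i<0$. For $i=0$ the isomorphism is induced by evaluation, that is, by $w\otimes\psi\mapsto w\psi$. Serre duality on $J$ gives the claim.

We shall mostly use (5) in the following form, which we call the product rule. *The products $w\psi$, for all $b$, span $H^0(X,\mathcal L\,u^*W)$. A bilinear map of $(w,\psi)$ into a fixed vector space, depending holomorphically on $b\in J$, equals $T(w\psi)$ for a unique linear map $T$.* If the data depend holomorphically on further parameters, so does $T$, since finitely many products give a local frame.

Taking $X=J$ shows that tensor products of positive bundles are positive. Taking for $X$ a point $x$ shows that $W^\dagger$ is positive and that

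$$W_x^*=\Gamma(W^\dagger P_{-x}),\qquad W^{\dagger\dagger}=W.\tag{6}$$

Here $\lambda\in W_x^*$ corresponds to the section $w\mapsto\lambda(w(x))$.

To compute Chern characters, consider a product of copies of $J$ with coordinates $x,b,\dots$. Write $(x-b)^2$ for the pull-back of $\theta=c_1(\Theta)$ by $x-b$, and extend this notation linearly to all rational quadratic forms. Then $c_1(\mathcal P)=-2xb$. Let $y$ be linear in the variables other than $x$. Completing the square and using $\int_J\theta^g=g!$, we have

$$\int_x e^{cx^2+2xy}=c^g\,e^{-y^2/c}.\tag{7}$$

We say that $W$ has *type* $(\alpha,\beta)$ if $\mathrm{ch}\,W=\beta^ge^{\alpha\theta/\beta}$, so that its rank is $\beta^g$. Then $W\Theta$ has type $(\alpha+\beta,\beta)$. By Grothendieck-Riemann-Roch and (7), $W^\dagger$ has type $(\beta,\alpha)$.

For positive $W$ we define

$$\mathcal H(N,d,W)=H^0(C_N,\ \xi^d\,u^*W).\tag{8}$$

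This describes $N$ anyons of statistics $\alpha/\beta$ with their Jastrow factor removed, in the remaining flux $d$. By (3), the electron Hilbert space is $\mathcal H(N_1,\Phi-N_1-g+1,\Theta P_t)$. The Laughlin states at $\nu=1/m$ are $\Delta_N^m\,\mathcal H(N,0,\Theta^mP_t)$. With no particles, $\mathcal H(0,d,W)$ is the fibre $W_0$, of dimension $\beta^g$.

Our first operation is the *hole step*. Let $N\ge2g-1$, and let $\mathcal E$ be the bundle on $J$ with fibres $H^0(C,\mathcal O(No)P_b)$. Then $C_N$ is the bundle of lines in $\mathcal E$, with $\xi=\mathcal O(1)$ and $\mathrm{ch}\,\mathcal E=N+1-g-\theta$ [23]. Hence $u_*\xi^d=S^d\mathcal E^*$. Apply (5) to $W^\dagger$, with $X=C_d$ and $\mathcal L=\xi^N$, so that $F=S^d\mathcal E$. We find

$$\mathcal H(d,N,W^\dagger)^*\cong\Gamma(W\,S^d\mathcal E^*)=\mathcal H(N,d,W).\tag{9}$$

On the sphere the analogue of (9) is Hermite's reciprocity law.

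Any Hermitian inner product turns (9) into an antilinear *bijection* $\mathcal H(d,N,W^\dagger)\to\mathcal H(N,d,W)$. For an $L^2$ product it reads

$$\phi\ \mapsto\ \Psi(z)=\int_{C^d}\overline{\phi(\eta)}\cdot\vartheta\big(u(z),u(\eta)\big)\prod_{i,j}E(z_i,\eta_j).\tag{10}$$

Here $E$ is the prime form, $\vartheta(x,\cdot)$ is the canonical element of $W_x\otimes\Gamma(W^\dagger P_{-x})$, and the metrics and the measure are understood. This is the quasihole integral of [2,6], now in any genus. The resulting states depend on the inner product, but our results hold for every choice.

Our second operation is the *composite fermion step*, with $n\ge0$ filled levels and $M\ge0$ particles in the next level. Given $d'\ge1$, put

$$r_j=M+d'+2(n-j)(g-1),\qquad N=M+\sum_{j<n}r_j,\qquad d=N+r_0+2(g-1),\tag{11}$$

and assume $r_n\ge g$ and $N\ge g$. Write the canonical bundle as $K=\mathcal O((2g-2)o)P_\kappa$. For $a,b\in J$ introduce

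$$A=\mathcal O((N+g-1)o)P_a,\qquad B=\mathcal O((r_0+g-1)o)P_b.$$

Then $AB=\mathcal O(do)P_{a+b}$. For $0\le j\le n$ the bundle $BK^{-j}$ has degree $r_j+g-1\ge2g-1$. It therefore has $r_j$ independent sections and no $H^1$.

On the plane, projection to the lowest level replaces $\bar z$ by a derivative [24]. Accordingly, we take as orbitals of the levels $0,\dots,j$ the space $\mathcal D_j$ of global holomorphic differential operators from $A$ to $AB$ of order at most $j$. Since the groups $H^1(BK^{-i})$ vanish, the leading coefficient gives exact sequences

$$0\to\mathcal D_{j-1}\to\mathcal D_j\to H^0(C,BK^{-j})\to0,\qquad 0\le j\le n,$$

of vector bundles over the space of pairs $(a,b)$. On the torus, $\mathcal D_j$ is spanned by the operators $\psi\mapsto\partial_\eta^i[f(z-N\eta/r_0)\psi(z+\eta)]_{\eta=0}$, with $i\le j$ and $f$ a section of $B$; compare [11].

Choose

$$\omega_j\in\Gamma(\Theta P_{b-j\kappa})\quad(j<n),\qquad \chi\in H^0\big(C_M,\xi^{d'}u^*(\Theta P_{b-n\kappa})\big).$$

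By (3) these are elements of $\wedge^{r_j}H^0(BK^{-j})$ and $\wedge^MH^0(BK^{-n})$. Lift them to operators and form

$$[\omega\wedge\chi]=\omega_0\wedge\dots\wedge\omega_{n-1}\wedge\chi\in\wedge^N\mathcal D_n.$$

This does not depend on the lifts, because the lower levels are full. An element $D_1\wedge\dots\wedge D_N$ acts on functions of $N$ points as the operator $\det[D_i(z_j)]$, and takes antisymmetric functions to symmetric ones. For $\sigma\in\Gamma(\Theta P_a)$ and $w\in\Gamma(WP_{-a-b})$ we thus obtain

$$\Psi=w(u)\,[\omega\wedge\chi]\big(\Delta_N\,\sigma(u)\big)\ \in\ \mathcal H(N,d,W).\tag{12}$$

This is Jain's construction, with the derivatives acting on one Jastrow factor. The parameters $a,b$ are Wilson lines of the internal gauge fields. Varying such parameters is a known way of producing degenerate states in lattice models [25].

The product rule organizes the functions (12) into a single linear map. Define

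$$V=W\Theta,\qquad G_b=\bigotimes_{j<n}\Gamma(\Theta P_{b-j\kappa})^*,\qquad Y=V^\dagger G,\qquad W'=Y^\dagger\,\Theta P_{-n\kappa}.\tag{13}$$

The line bundle $G$ has class $n\theta$ by (7), so $V$, $Y$ and $W'$ are positive.

At fixed $b,\omega,\chi$, the function (12) is bilinear in $(w,\sigma)$ and holomorphic in $a$. By the product rule it depends only on $v=w\sigma$, and extends linearly to all $v\in\Gamma(VP_{-b})$. By (4) and (6),

$$h=v\otimes\omega_0\otimes\dots\otimes\omega_{n-1}\ \in\ Y_b^*=\Gamma(Y^\dagger P_{-b}).$$

Now $\Psi$ is bilinear in $(h,\chi)$ and holomorphic in $b$. A second use of the product rule, with $X=C_M$, gives a unique linear map

$$\mathcal J:\mathcal H(M,d',W')\to\mathcal H(N,d,W),\qquad \mathcal J(h\chi)=\Psi.\tag{14}$$

The central point is that *$\mathcal J$ is injective*. We prove this by recovering $\phi$ from the values of $\mathcal J\phi$ on configurations where the particles sit in clusters. The clustering of Jain states on the sphere was studied in [26].

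Put $m_j=r_j$ for $j<n$ and $m_n=M$, so that $m_0\ge\dots\ge m_n$. Take distinct points $Z_1,\dots,Z_{m_0}$ and place $c_i=\#\{j:m_j\ge i\}$ particles at $Z_i$. Call this configuration $\hat Z$, and put

$$x_j=u(Z_1+\dots+Z_{m_j}),\qquad s=u(\hat Z)=x_0+\dots+x_n.$$

Expand $[\omega\wedge\chi]$ in local coordinates. Since $\Delta_N\sigma$ is antisymmetric, a partial derivative of it vanishes at $\hat Z$ unless the orders of differentiation within each cluster are distinct. The total order must therefore be at least

$$\sum_i\tfrac12c_i(c_i-1)=\sum_j j\,m_j.$$

This is also the highest order present in $[\omega\wedge\chi]$. So every operator contributes only its leading coefficient, and cluster $i$ receives exactly one operator from each of the levels $0,\dots,c_i-1$.

The $c_i!$ orderings inside a cluster contribute equally, because the sign in the determinant cancels the sign from antisymmetry. Summing over the assignments of the level $j$ operators to $Z_1,\dots,Z_{m_j}$ gives the determinant of their leading coefficients. This is $\Delta_{m_j}\omega_j(x_j)$ for $j<n$, and $\Delta_M\chi$ for $j=n$.

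Finally, $\Delta_N$ vanishes at $\hat Z$ to exactly the total order above. All derivatives must therefore act on it, and they give a nonzero value. We conclude that

$$\mathcal J(h\chi)(\hat Z)=\gamma(Z)\;v(s)\prod_{j<n}\omega_j(x_j)\;\chi(Z_1+\dots+Z_M).\tag{15}$$

The factor $\gamma(Z)$ is nonzero. It is built from Jastrow factors alone, so it is independent of $a$, $b$ and the sections. We have derived (15) for $v=w\sigma$, and it follows for all $v$ by linearity.

Trivialize the one-dimensional fibres that do not depend on $b$. The evaluation $\bigotimes\omega_j\mapsto\prod\omega_j(x_j)$, as a function of $b$, is then a nonzero section $\tau$ of $GP_{s-x_n}$. By (6), a linear form $\lambda\in V_s^*$ is a section of $V^\dagger P_{-s}$. Hence $\lambda\tau\in\Gamma(YP_{-x_n})$, and this space is dual to the fibre $Y^\dagger_{x_n}$. Equation (15) says that

$$\lambda\big(\gamma(Z)^{-1}\mathcal J\phi(\hat Z)\big)=\big\langle\lambda\tau,\ \phi(Z_1+\dots+Z_M)\big\rangle\tag{16}$$

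for $\phi=h\chi$. Such products span, so (16) holds for every $\phi$.

It remains to show that the sections $\lambda\tau$ span $\Gamma(YP_{-x_n})$ when $Z_1,\dots,Z_M$ are held fixed. For $n=0$ this is (6).

For $n\ge1$, move the points $Z_i$ with $M<i\le r_{n-1}$. This adds one and the same $y\in J$ to $x_0,\dots,x_{n-1}$ and leaves $x_n$ fixed. There are $d'+2g-2\ge g$ such points, so by Jacobi inversion they reach a dense set of $y$. By continuity, a vector annihilated by the corresponding $\lambda\tau$ is annihilated by those for every $y\in J$. The shift replaces $s$ by $s+ny$ and translates the zero divisor of $\tau$ by $y$.

Every value of $s$ therefore occurs. At fixed $s$ we obtain all translates of one divisor by the $n$-torsion points of $J$. For a line bundle of class $n\theta$, the Heisenberg group lifting these translations acts irreducibly on the sections [27]. So at fixed $s$ the sections $\tau$ span $\Gamma(GP_{s-x_n})$, while $\lambda$ runs over all of $\Gamma(V^\dagger P_{-s})$. By the product rule, their products for all $s$ span $\Gamma(V^\dagger GP_{-x_n})$.

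If $\mathcal J\phi=0$, it follows from (16) that $\phi$ vanishes at every configuration of distinct points. Hence $\phi=0$, and $\mathcal J$ is injective.

We can now assemble the hierarchy. Start from the electrons, with $W=\Theta P_t$ and the coprime pair $(e,f)=(q-p,p)$, and repeat the following rule until $f=0$.

If $e<f$, take a hole step. Replace $W$ by $W^\dagger$ and $(e,f)$ by $(f,e)$.

If $e>f$, divide with remainder,

$$f=n(e-f)+f',\qquad 0\le f'<e-f,\qquad e'=e-f-f'.\tag{17}$$

Take a composite fermion step with this $n$. Replace $W$ by $W'$ and $(e,f)$ by $(e',f')$.

The pair stays coprime and its sum stays odd, so $e=f$ never occurs. A hole step is followed by a composite fermion step, which lowers $e+f$. The process therefore ends at $(1,0)$, and its last step is a composite fermion step with $n\ge1$.

Equation (17) is equivalent to

$$\frac ef=2-\cfrac1{2-\cdots-\cfrac1{2+e'/f'}}$$

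with $n$ minus signs, the last fraction being absent when $f'=0$. A hole step inverts the ratio and supplies a plus sign. Since $1/\nu=1+e/f$ at the start, the steps reproduce (1).

The particle numbers are fixed by running the steps backwards from $(M,d')=(0,k)$, where $k=N_l-2g+2\ge2g-1$. By (11), every pair $(N,d)$ so obtained has $N\ge k$ and $d\ge k$. The hypotheses of all the steps are therefore satisfied.

To check (2), put $N^{(-1)}=d$ and $N^{(j)}=m_j+\dots+m_n$ in a composite fermion step. Then (11) gives

$$N^{(j-1)}=2(N^{(j)}+g-1)-N^{(j+1)}\quad(0\le j<n),\qquad N^{(n-1)}=2(M+g-1)+d'.$$

A hole step turns $d'$ into the next particle number. Together with $\Phi=N_1+g-1+d$ for the electrons, these relations are exactly (2).

We define $\mathcal V_\nu(L)$ as the image of the last space, $\mathcal H(0,k,W_{\rm last})$, in the electron Hilbert space under the composite of the maps (10) and (14). Each of these maps is injective, so $\dim\mathcal V_\nu(L)$ is the rank of $W_{\rm last}$.

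To find this rank, let $(\alpha,\beta)$ be the type of $W$ and consider the two moves

$$T:(\alpha,\beta,e,f)\mapsto(\alpha+\beta,\beta,e-f,f),\qquad \dagger:(\alpha,\beta,e,f)\mapsto(\beta,\alpha,f,e).$$

A hole step is $\dagger$. By (13) and (17), a composite fermion step is the sequence $T,\dagger,T^n,\dagger,T$. Both moves preserve $\alpha f+\beta e$. This number is $q$ at the start, where $\alpha=\beta=1$, and it is $\beta$ at the end, where $(e,f)=(1,0)$. Therefore

$$\dim\mathcal V_\nu(L)=q^g,\tag{18}$$

which proves (i).

For the fillings of [5] no hole step occurs, and the vector bundles can be eliminated from the answer. Write $1/\nu=2+1/(n+\bar\nu)$ with $0\le\bar\nu<1$, and set $\mathcal V_0=\mathbb C$. Let $S_A$ be the Slater determinant of the filled level $H^0(C,A)$. Then

$$\mathcal V_\nu(L)=\mathrm{span}\Big\{S_{A'}\cdot[\omega\wedge\chi]\,S_A\ :\ L\cong A'AB,\ \ \chi\in\mathcal V_{\bar\nu}(BK^{-n})\Big\},\tag{19}$$

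where $A$ and $A'$ run over all line bundles of degree $N_1+g-1$.

To see this, we show by induction on the number of steps that, for any positive $W$, the image in $\mathcal H(N,d,W)$ is spanned by the functions (12) with $\chi\in\mathcal V_{\bar\nu}$. It suffices to know that the image in $\mathcal H(M,d',W')$ is spanned by the products $h\chi$ with such $\chi$. For $M=0$ this is the product rule.

Otherwise that image is spanned, by induction, by functions of the form (12) with a prefactor $w'$. By the product rule and (13), the possible $w'$ are spanned by the products of an $h$ with a theta function. By (3), the theta function supplies the factor $S_{A'}$ in formula (19) for $\bar\nu$. This completes the induction, and $W=\Theta P_t$ gives (19).

In particular, the Jain functions $S_{A'}[\omega_0\wedge\dots\wedge\omega_{n-1}]S_A$, which depend on $2g$ complex parameters, span exactly $(2n+1)^g$ dimensions. At $\nu=2/5$, eq. (2) gives $\Phi=\frac52N_1+4(g-1)$, with the expected shift $4$.

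We turn to the excitations. In the last step we may place any number $M$ of particles above the $n$ filled levels, with $d'\ge2g-1$. Alternatively we may replace $n$ by $n-1$ and leave $d'\ge1$ holes in the top level, with $M\ge2g-1$. In both cases the hypotheses of all the steps still hold. The number of independent electron states obtained is therefore exactly $\dim\mathcal H(M,d',W')$.

This dimension follows from (5). Let $W$ have type $(\alpha,\beta)$, let $d\ge2g-1$, and let $\mathcal E$ now have fibres $H^0(C,\mathcal O(do)P_b)$. Then $\dim\mathcal H(N,d,W)=\int_J\mathrm{ch}(W^\dagger S^N\mathcal E^*)$. From $\mathrm{ch}\,\mathcal E^*=d+1-g+\theta$ we have

$$\sum_N\zeta^N\,\mathrm{ch}\,S^N\mathcal E^*=\exp\sum_{m\ge1}\frac{\zeta^m}{m}(d+1-g+m\theta)=\frac{e^{\theta\zeta/(1-\zeta)}}{(1-\zeta)^{d+1-g}}.$$

Multiplying by $\alpha^ge^{\beta\theta/\alpha}$ and integrating gives $(\beta(1-\zeta)+\alpha\zeta)^g(1-\zeta)^{-d-1}$. Hence

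$$\dim\mathcal H(N,d,W)=\sum_{i=0}^g\binom gi\binom{N+d-g}{N-i}\alpha^i\beta^{g-i}.\tag{20}$$

The right side is unchanged by $(N,\alpha)\leftrightarrow(d,\beta)$. By (9), the formula therefore also holds for $N\ge2g-1$ and any $d\ge0$. This proves (iii). For type $(m,1)$ it reduces to the count of Laughlin quasihole states in [15].

The relation to Chern-Simons theory appears when $t$ varies. The move $T$ adds a Chern-Simons term, and $\dagger$ integrates over a gauge field and reverses the orientation. Up to this reversal, they are the operations that generate the hierarchy in the effective theory [28]. Here they can be followed exactly.

Choose the inner products in the hole steps to depend smoothly on $t$. All the spaces $\mathcal H$ in the construction of $\mathcal V_\nu$ then form bundles over $J$, since higher cohomology vanishes. The map (14) is linear and the map (10) is antilinear. So $\mathcal V_\nu$ is a smooth subbundle of the bundle of electron states. It is isomorphic to $W_{\rm last}|_{x=0}$ if the number of hole steps is even, and to the dual bundle if that number is odd.

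At every stage, as a bundle in $(x,t)$,

$$\mathrm{ch}\,W=\beta^g\exp\Big(\frac\alpha\beta x^2-\frac2\beta xt+\mu t^2\Big).\tag{21}$$

Indeed, this holds for $\Theta P_t$ with $\mu=0$, and $T$ leaves $\mu$ unchanged. By (7), $\dagger$ preserves the form (21) and replaces $\mu$ by $1/(\alpha\beta)-\mu$.

Using $\alpha f+\beta e=q$, we find that the number

$$I=\mu-\frac{f}{\beta q}$$

is preserved by $T$ and changes sign under $\dagger$. It equals $-p/q$ at the start and $\mu$ at the end. A composite fermion step contains $\dagger$ twice, and the sign from each hole step is undone by the dualization. Therefore

$$\mathrm{ch}\,\mathcal V_\nu=q^g\,e^{-\nu\theta},\tag{22}$$

which proves (iv). The Hall conductance averaged over the fluxes is the coefficient of $-\theta$ in $c_1/\mathrm{rank}$ [29,15]. It equals $p/q$ in every genus and at every allowed size.

As for modular transformations, formula (19) involves no homology basis, base point or metric. For the fillings of [5], every isomorphism of pairs $(C,L)$ therefore carries one space $\mathcal V_\nu(L)$ onto the other. On the torus this gives covariance under the full modular group, with the boundary phases transformed accordingly, and invariance under the magnetic translations.

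To conclude, the whole odd-denominator hierarchy below $\nu=1$ has lowest Landau level wave functions on every compact Riemann surface of positive genus, with the degeneracy and Hall conductance that Chern-Simons theory predicts. Our quasielectron states replace the singular integrals of [5], and we do not claim that the two coincide. Like those of [5], they are trial states. Whether they are ground states of a gapped local Hamiltonian remains open.

**References**

[1] F.D.M. Haldane, Phys. Rev. Lett. **51** (1983) 605.

[2] B.I. Halperin, Phys. Rev. Lett. **52** (1984) 1583.

[3] X.G. Wen and Q. Niu, Phys. Rev. **B41** (1990) 9377.

[4] F.D.M. Haldane and E.H. Rezayi, Phys. Rev. **B31** (1985) 2529.

[5] D. Li, *Hierarchical Wave Functions of Fractional Quantum Hall Effect on the Torus*, cond-mat/9212034.

[6] D. Li, cond-mat/9212033.

[7] D. Li, *Hierarchical Wave Functions Revisited*, cond-mat/9711267.

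[8] M. Hermanns, J. Suorsa, E.J. Bergholtz, T.H. Hansson and A. Karlhede, arXiv:0711.4684.

[9] M. Fremling, T.H. Hansson and J. Suorsa, arXiv:1312.6038.

[10] J.K. Jain, Phys. Rev. Lett. **63** (1989) 199.

[11] S. Pu, Y.-H. Wu and J.K. Jain, Phys. Rev. **B96** (2017) 195302.

[12] J. Suorsa, S. Viefers and T.H. Hansson, arXiv:1011.5365.

[13] L. Chen and K. Yang, arXiv:2006.15814.

[14] R. Iengo and D. Li, hep-th/9307011; S. Klevtsov, arXiv:1712.09980.

[15] S. Klevtsov and D. Zvonkine, arXiv:2105.00989 and arXiv:2506.20363.

[16] I. Burban and S. Klevtsov, arXiv:2309.04866, where Fourier-Mukai methods are applied to multilayer states on the torus.

[17] M. Abad Aldonza and F. Dupont, arXiv:2509.17515.

[18] F. Dupont and S. Klevtsov, arXiv:2605.18089; K. Eum, arXiv:2608.19619.

[19] J.K. Jain and V.J. Goldman, Phys. Rev. **B45** (1992) 1255.

[20] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.

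[21] S. Mukai, Nagoya Math. J. **81** (1981) 153, Theorem 2.2.

[22] G. Kempf, Amer. J. Math. **110** (1988) 765; G. Pareschi, J. Amer. Math. Soc. **13** (2000) 651.

[23] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985, Chapter VII.

[24] S.M. Girvin and T. Jach, Phys. Rev. **B29** (1984) 5617.

[25] Y. Zhang, T. Grover, A. Turner, M. Oshikawa and A. Vishwanath, Phys. Rev. **B85** (2012) 235151; Z.-X. Liu, J.-W. Mei, P. Ye and X.-G. Wen, arXiv:1408.1676.

[26] N. Regnault, B.A. Bernevig and F.D.M. Haldane, Phys. Rev. Lett. **103** (2009) 016801.

[27] C. Birkenhake and H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004, Chapter 6.

[28] E. Witten, hep-th/0307041; Y.F. Alam, A. Karch, D.-C. Lu and R.C. Spieler, arXiv:2607.20622.

[29] Q. Niu, D.J. Thouless and Y.-S. Wu, Phys. Rev. **B31** (1985) 3372.
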